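\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hone}{{\mathcal H}^1}
\newcommand{\F}{{\mathcal F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dat}{{\mathbf d}}

\title[Cohesive forces in minimizing movements]
{Cohesive forces in the minimizing movements\\ of the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the unilateral minimizing movements of the Mumford-Shah
functional need not satisfy the Neumann condition on the crack, in any
dimension $N\ge2$. For a single initial datum of finite energy, every
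linear cohesive law with continuous stiffness is obtained, on a fixed
portion of the initial crack, along a suitable sequence of time steps.
When the stiffness is positive, the evolution has infinite unilateral
slope and violates the energy inequality between positive times.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $\Om$ be a bounded open set in $\R^N$. The Mumford-Shah functional
$$
\F(u,S):=\|\nabla u\|^2+{\mathcal H}^{N-1}(S)
$$
is the energy of a displacement $u\in SBV(\Om)$ and of a crack $S$ which
contains the jump set $S(u)$. We write $\|\cdot\|$ and $(\cdot|\cdot)$ for
the norm and the scalar product of $L^2$, and $SBV^2(\Om,S)$ for the space
of bounded functions $u\in SBV(\Om)$ with $\nabla u\in L^2$ and
$S(u)\subset S$ (see \cite{AFP}). Inclusions between cracks are understood
up to ${\mathcal H}^{N-1}$-negligible sets.

The gradient flow of $\F$ with irreversible cracks is constructed by time
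discretization. Given $(u_0,S_0)$ and a time step $\tau>0$, one chooses
$u_k$ among the minimizers of
\begin{equation}\label{scheme}
v\mapsto\|\nabla v\|^2+{\mathcal H}^{N-1}(S(v)\setminus S_{k-1})
+\frac1\tau\|v-u_{k-1}\|^2
\end{equation}
and sets $S_k:=S_{k-1}\cup S(u_k)$. If $\tau_j\to0$ and the initial energy
is finite, a subsequence of the piecewise constant interpolations
converges in $L^2(\Om)$, locally uniformly in time. We call any such limit
$u(t)$ a \emph{minimizing movement along $\tau_j$}.

One expects $u$ to solve the heat equation outside an increasing crack
$S(t)$, with the Neumann condition on its faces:
\begin{equation}\label{neumann}
(\dot u(t)|\varphi)+(\nabla u(t)|\nabla\varphi)=0
\qquad\forall\varphi\in SBV^2(\Om,S(t))\,.
\end{equation}
One also expects, for a.e.\ $s$ and every $t>s$, the energy inequality
\begin{equation}\label{energy}
\F(u(t),S(t))+2\int_s^t\|\dot u\|^2\le\F(u(s),S(s))\,.
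\end{equation}
In order to describe these evolutions as curves of maximal slope,
Dal Maso and Toader \cite{DMT} introduced the unilateral slope
$$
|\partial\F|(u,S):=\limsup_{v\to u\ {\rm in}\ L^2}
\frac{(\F(u,S)-\F(v,S\cup S(v)))^+}{\|v-u\|}\,.
$$
They showed that it is finite only if $u$ satisfies the Neumann condition
on $S$, and that this condition is lost under relaxation, because of the
sieve effect \cite{Mur}.

The minimizing movements of $\F$ were first studied by Ambrosio and Braides
\cite{AB} and by Chambolle and Doveri \cite{CD}; for the one dimensional
flow see \cite{Go}. In general (\ref{neumann}) is known only for test
functions without jumps, and the energy inequality only from the initial
time. Both properties are obtained in \cite{CD} when $N=2$ and the
competitors are restricted to compact connected cracks. Babadjian and
Millot \cite{BM} reached the same weak equation through the
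Ambrosio-Tortorelli approximation. They identified the relation
$[u]\,\partial u/\partial n=0$, where $[u]$ is the jump of $u$, as the
missing equation, and left it open together with the convergence of the
energies.

We show that for the scheme (\ref{scheme}) all these properties can fail.
From now on $\Om:=(0,1)\times(-1,1)$, with points $p=(x,y)$, and
$\Sigma:=(0,1)\times\{0\}$, which we identify with $(0,1)$.

\begin{theorem}\label{main}
For every $t_*>0$ there exist $u_0\in H^1(\Om)\cap L^\infty(\Om)$, a Borel
set $S_0\subset\Om$ with $\hone(S_0)<+\infty$, and a Borel set
$\Sigma_*\subset S_0\cap\Sigma$ of positive length, with the following
property. For every continuous $\mu\colon[0,1]\to[0,+\infty)$ there is a
sequence $\tau_j\to0$ such that every minimizing movement $u$ along
$\tau_j$ satisfies, for a.e.\ $t>t_*$, $u(t)\in SBV^2(\Om,S_0\cup\Sigma)$
and
\begin{equation}\label{robin}
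(\dot u(t)|\varphi)+(\nabla u(t)|\nabla\varphi)
+\int_{\Sigma_*}\mu\,[u(t)]\,[\varphi]\,dx=0
\qquad\forall\varphi\in SBV^2(\Om,S_0\cup\Sigma)\,.
\end{equation}
If $\mu>0$, then ${\mathcal C}(t):=\int_{\Sigma_*}\mu\,[u(t)]^2dx$ is
positive for a.e.\ $t>t_*$ and tends to $0$ as $t\to\infty$.
\end{theorem}

Condition (\ref{robin}) means that $\partial u/\partial y=\mu[u]$ on
$\Sigma_*$. A part of the initial crack therefore transmits a cohesive
force, although no such force is present in $\F$, and the stiffness is
decided by the sequence of time steps alone.

\begin{corollary}\label{cor}
Let $u$ be as in Theorem~\ref{main}, with $\mu>0$, and let $S(t)$ be any
increasing family of sets of finite length with $S(u(t))\subset S(t)$.
\begin{itemize}
\item[(a)] For a.e.\ $t>t_*$ condition (\ref{neumann}) fails and
$|\partial\F|(u(t),S(t))=+\infty$.
\item[(b)] For a.e.\ $s>t_*$ inequality (\ref{energy}) fails for all
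sufficiently large $t$.
\item[(c)] If $u^j$ are the interpolations converging to $u$ and
$t_*<s<t$, then
$\int_s^t\|\nabla u^j\|^2\to\int_s^t(\|\nabla u\|^2+{\mathcal C})$.
\end{itemize}
Different positive constants $\mu$ give different minimizing movements.
Theorem~\ref{main} and these conclusions hold also in
$\Om\times(0,1)^{N-2}$, for every $N>2$, with the product data.
\end{corollary}

The crack $S_0$ is very irregular and is not the jump set of $u_0$. We make
no claim about regular or empty initial cracks, nor about the limit of the
Ambrosio-Tortorelli flows.

The scheme detects only instabilities of size $\sqrt\tau$. A narrow
ligament without crack tips can thus carry a very large stress and survive,
and a row of such ligaments is a sieve. The difficulty is that the initial
datum is fixed. The sieve seen by $\tau_j$ must be destroyed when the time
step is $\tau_i$ with $i>j$, and this requires control of cracks which grow
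for a positive time along a path that is not prescribed. We obtain this
control for an auxiliary problem, in which $\Sigma$ is slightly weaker than
the rest of the body.

\begin{definition}\label{datum}
A \emph{hole} is a rectangle $[x,x+h]\times[-h,h]\subset\Om$, of size
$h\le1/4$. A \emph{datum} is a triple $\dat=(u_0,H,a)$, where $H$ is a union
of at most countably many disjoint holes, the toughness
$a\colon\Sigma\to[0,1]$ is a Borel function, $u_0$ is bounded, and both
vanish on $H$. Let $\partial H$ be the union of the boundaries of the
holes, let $S_0:=\partial H\cup\{a=0\}$, and let
$$
\lambda(A):=\hone(A\setminus(\Sigma\cup\partial H))+\int_{A\cap\Sigma}a\,dx\,.
$$
The \emph{discrete solutions} for $\dat$ are defined by (\ref{scheme}) with
$\lambda$ in place of $\hone$.

Fix $\psi\in C^\infty_c((0,1)^2)$, nonnegative and not identically zero. Let
$M$ be the absolute constant chosen at the end of Section~\ref{sec3}. A
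datum is \emph{simple} if it has finitely many holes, if
$u_0\in C_c^\infty(\Om\setminus(\Sigma\cup H))$ is odd in $y$ and
nonnegative for $y>0$, and if each component $(b-d,b)$ of
$\Sigma\setminus H$ is of one of the following types:
\begin{itemize}
\item an interval on which $a=0$;
\item a \emph{bridge}, on which $a$ is a positive constant;
\item a \emph{cell}: it lies between two holes of size at least $d$, we have
$a=0$ on $(b-d,b-d/2)$, $a$ extends to a positive continuous function on
$[b-d/2,b]$, and $u_0(x,y)\ge M\sqrt d\,\psi((x-b+d)/d,y/d)$ for $y>0$.
\end{itemize}
A discrete solution for a simple datum is \emph{flat} if every $u_k$ is odd
in $y$, nonnegative for $y>0$, and zero on $H$, and $S_k\setminus S_0$ is
contained in the union of the cells.
\end{definition}

When $a$ takes only the values $0$ and $1$, these are the solutions of
(\ref{scheme}) with initial crack $S_0$. The next theorem says that the
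bridges survive and the cells break.

\begin{theorem}\label{flat}
For every $\eta\in(0,1)$ there exists $a_0>0$ with the following property.
Let $\dat$ be a simple datum such that $a\le1-\eta$, and $a(b)<a_0$ at the
right endpoint of each cell. If $\tau$ is small enough, every discrete
solution is flat, and each cell of length $d$ is contained in $S_k$ for
$k\tau\ge3d^2$.
\end{theorem}

For fixed $\tau$ the scheme does not distinguish an intermediate toughness
from a fine perforation. Let ${\rm dist}$ be a distance which induces the
weak$^*$ topology on the functions $a\colon\Sigma\to[0,1]$.

\begin{proposition}\label{stable}
Let $\dat=(u_0,H,a)$ be a simple datum whose discrete solutions with step
$\tau$ are all flat, and let $\e,T,C>0$. There exists $\delta>0$ with the
following property. Let $\dat'=(u_0',H',a')$ be a datum with
$\|u_0'\|_\infty\le C$, $\|u_0'-u_0\|\le\delta$, and
${\rm dist}(a',a)\le\delta$, whose holes are those of $H$ together with
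holes of size at most $\delta$. Then for every discrete solution $u'_k$ for
$\dat'$ there is a discrete solution $u_k$ for $\dat$ such that
$\|u_k'-u_k\|\le\e$ for $k\tau\le T$.
\end{proposition}

Theorem~\ref{main} follows by applying these two results alternately.
Theorem~\ref{flat} relies on the global minimality of the cracktip, due to
Bonnet and David \cite{BD}. Our estimates for small cracks are related to
those of \cite{CGP} and \cite{CCS}, and use the ball construction of
\cite{Jer} and \cite{San}. Proposition~\ref{stable} adapts the jump
transfer of \cite{FL}; homogenized toughnesses of this kind appear in
\cite{GP}. The limit of the sieves is computed with the correctors of
\cite{CM}.

\section{PROOF OF THE ESTIMATES FOR SMALL CRACKS}

We set $\|w\|_\tau^2:=\|\nabla w\|^2+\|w\|^2/\tau$; in particular
$\|w\|_1^2=\|\nabla w\|^2+\|w\|^2$. In this section $w$ is always a bounded
$SBV$ function with bounded support, $\nabla w\in L^2$, and
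$\hone(S(w))<+\infty$. We consider functionals of the form
$$
T(w):=(f|w)-(\sigma|\nabla w)\,,
\qquad\hbox{with}\qquad
m:=\sup_{p,\ r\le1}\ \frac1r\int_{B_r(p)}(f^2+|\sigma|^2)\,.
$$
We call $m$ the \emph{Morrey bound} of $T$.

\begin{lemma}\label{replace}
Let $G$ be the half-plane $\{y>0\}$ or one of its two quadrants, and let
$\e>0$. There are $\delta_\e,C_\e>0$ with the following property. If $w$ is
defined on $G$ and $\ell:=\hone(S(w))\le\delta_\e$, there exists
$\tilde w\in H^1(G)$, supported within distance $C_\e\ell$ of
${\rm supp}\,w$, such that
$$
\|\tilde w\|_1\le(1+\e)\|w\|_1\,,\qquad
|T(w-\tilde w)|\le C_\e\sqrt{m\ell}\,\|w\|_1\quad\hbox{for every }T\,,
$$
and the traces of $w$ and $\tilde w$ on $\{y=0\}$ agree outside a set $E$
with $|E|\le C_\e\ell$.
\end{lemma}

\begin{proof}
We may assume $\ell>0$. Extend $w$ to $\R^2$ by reflection. By \cite{CT}
there are uniformly bounded functions $w_n$, with $\|w_n-w\|_1\to0$, which
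are of class $W^{1,\infty}$ outside finitely many segments of total length
at most $5\ell$. We may take them supported near ${\rm supp}\,w$.

Cover these segments by disjoint closed discs whose radii have sum at most
$5\ell$. Let the radii grow like $e^t$, and replace two discs which touch
by a disc containing both, with the sum of the radii. Let
$e_n:=|\nabla w_n|^2+w_n^2$. The integral of $e_n$ over the union of the
discs $B_i(t)$ is nondecreasing, with derivative
$\sum_ir_i\int_{\partial B_i}e_n$. Given $t_0$, for some $t<t_0$ this sum
is at most $\|w_n\|_1^2/t_0$, while $\sum_i r_i\le5e^{t_0}\ell\le1$ if
$\ell$ is small.

Define $\tilde w_n$ by replacing $w_n$ in each $B_i(t)$ with the harmonic
extension of its boundary values. Then $\tilde w_n\in H^1$, and the squared
$H^1$ norm of $\tilde w_n$ on the discs is at most $C\|w_n\|_1^2/t_0$.
H\"older's inequality gives
$|T(w_n-\tilde w_n)|\le C(m\sum_i r_i)^{1/2}\|w_n\|_1$. For $t_0$ large, a
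weak limit $\tilde w$ of $\tilde w_n$ satisfies both inequalities. Finally,
the vertical slices of $w_n$ and $\tilde w_n$ coincide outside the
projection of the discs. By Fatou's lemma the slices of $w$ and $\tilde w$
coincide outside a set of measure at most $10e^{t_0}\ell$.
\end{proof}

\begin{lemma}\label{release}
Let $B_i$ be unit discs with bounded overlap, whose concentric halves cover
${\rm supp}\,w$. Assume that in the disc $3B_i$ each component of the open
set $G$ coincides with the plane or with a sector of opening $\pi/2$,
$\pi$, $3\pi/2$, or $2\pi$. Assume also that $T$ vanishes on the functions
of $H^1(G)$ supported in $3B_i$, and has Morrey bound $m_i$ there. Then
$$
|T(w)|\le C\sum_i\big(m_i\,\hone(S(w)\cap G\cap B_i)\big)^{1/2}
\,\|w\|_{1,B_i}\,.
$$
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $w$ is supported in one disc. If
the length of $S(w)\cap G$ is larger than a fixed constant, we use
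H\"older's inequality. Otherwise we use Lemma~\ref{replace} and
$T(\tilde w)=0$. The proof of that lemma applies to the plane, and a sector
is reduced to a half-plane by rescaling the angle. This changes lengths,
norms, and Morrey bounds by bounded factors.
\end{proof}

Let $I:=(-\infty,0]\times\{0\}$ and, in polar coordinates with
$|\vartheta|<\pi$, let
$$
U:=\sqrt{2\rho/\pi}\,\sin(\vartheta/2)\,,\qquad T_U(w):=-(\nabla U|\nabla w)\,.
$$
The theorem of Bonnet and David \cite{BD} (see also \cite{DDF}) states that
$(U,I)$ minimizes $\F$ under all compactly supported perturbations. It is
formulated for closed cracks, and extends to $SBV$ competitors because the
minimizers of the Dirichlet problem in $SBV$ have essentially closed jump
sets \cite{DCL}, \cite{CL}. We use it in the following form. If
$A^-\subset I$ and $[w]=-[U]$ on $A^-$, then
\begin{equation}\label{BD}
2T_U(w)+|A^-|\le\|\nabla w\|^2+\hone(S(w)\setminus I)\,.
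\end{equation}
We need two strict versions of this inequality.

\begin{lemma}\label{large}
For every $\delta>0$ there exists $c>0$ such that
$2|T_U(w)|\le(1-c)(\|w\|_1^2+\ell)$ whenever
$\ell\ge\max\{\delta,\hone(S(w)\setminus I)\}$.
\end{lemma}

\begin{proof}
Otherwise $2|T_U(w_n)|/X_n\to1$ for a sequence with
$X_n:=\|w_n\|_1^2+\ell_n\ge\delta$. By (\ref{BD}) we have
$\|w_n\|^2/X_n\to0$. Let $\chi$ be a cut-off function between $B_R$ and
$B_{2R}$. Lemma~\ref{release} gives $|T_U((1-\chi)w_n)|\le CR^{-1/2}X_n$.

On the other hand $T_U(\chi w_n)/X_n\to0$. If $X_n\to\infty$ this follows
from H\"older's inequality. If $X_n$ is bounded, then $w_n\to0$ in $L^2$,
and $\nabla w_n\rightharpoonup0$ by Ambrosio's compactness theorem
\cite[Theorem~4.36]{AFP}. For $R$ large we get a contradiction.
\end{proof}

\begin{lemma}\label{small}
There exists $\theta\in(1/2,1)$, and for every $\eta\in(0,1)$ there exist
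$c,\delta>0$, with the following property. Let $A^+\subset(0,\infty)$ and
$A^-\subset(-\infty,0)$ satisfy
$$
|A^+\cap(0,r)|\le\theta r\,,\qquad|A^-\cap(-r,0)|\le2(1-\theta)r
\qquad\forall r>0\,.
$$
Assume that $S(w)\cap\{y=0\}\subset I\cup A^+$, that $[w]=-[U]$ on $A^-$,
and that $\hone(S(w)\cap\{y\ne0\})\le\ell\le\delta$. Then
$$
2T_U(w)+(1+c)|A^-|\le(1-c)\big(\|w\|_1^2+|A^+|+(1+\eta)\ell\big)\,.
$$
\end{lemma}

\begin{proof}
It is enough to find absolute constants $c_1,C_1>0$ such that
\begin{equation}\label{online}
2T_U(w)+2|A^-|\le(1-c_1)(\|w\|_1^2+|A^+|)+C_1\ell\,.
\end{equation}
Indeed, the statement then follows by taking a convex combination of
(\ref{online}) and (\ref{BD}), with a weight on (\ref{online}) so small that
the coefficient of $\ell$ is at most $1+\eta/2$.

Apply Lemma~\ref{replace} in both half-planes. Let $\phi$ be the odd part of
$\tilde w$ and let $E$ be the exceptional set. In $\{y>0\}$ write
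$\phi=\phi_+-\phi_-$ with $\phi_\pm\ge0$ its positive and negative parts,
and extend $\phi_\pm$ as odd functions. We have
$T_U(\tilde w)=T_U(\phi_+)-T_U(\phi_-)$, where
$$
T_U(\phi_\pm)=2\int_0^\infty\frac{\phi_\pm(x,0^+)}{\sqrt{2\pi x}}\,dx\ge0\,.
$$

We first estimate $\phi_+$. Use the conformal variable
$\xi+i\xi'=\sqrt{x+iy}$ in $\{y>0\}$ and reflect evenly in $\xi$. We obtain a
function on $\{\xi'>0\}$ with Dirichlet integral $\|\nabla\phi_+\|^2$, and
$T_U(\phi_+)=\sqrt{2/\pi}\int_\R\phi_+\,d\xi$. Its trace vanishes outside a
set of measure $2\alpha$, where
$$
\alpha:=\int_{(A^+\cup E)\cap(0,\infty)}\frac{dx}{2\sqrt x}
\le\sqrt{\theta|A^+|}+\sqrt{|E|}\,.
$$
After Steiner symmetrization in $\xi$ this set is $(-\alpha,\alpha)$. The
harmonic extension of $\sqrt{(\alpha^2-\xi^2)^+}$ has outer normal
derivative $1$ on this interval and Dirichlet integral $\pi\alpha^2/2$.
Green's formula and the Cauchy-Schwarz inequality give
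\begin{equation}\label{plus}
T_U(\phi_+)\le\alpha\|\nabla\phi_+\|\,.
\end{equation}

To estimate $\phi_-$, let $z:=\min\{\phi_-,U\}$ in $\{y>0\}$, extended as an
odd function. Expanding the square of $\nabla z+\nabla(\phi_--z)$ we find
$\|\nabla z\|^2\le\|\nabla\phi_-\|^2+2T_U(\phi_-)$. The function $z$ vanishes
on the positive axis and equals $U$ on $A^-\setminus E$. Let
$n_r:=|(A^-\setminus E)\cap(-2r,-r)|$, so that $n_r\le4(1-\theta)r$. The
Poincar\'e and trace inequalities on a half-annulus give
$$
\int_{\{r<\rho<2r\}}|\nabla z|^2\ge c\Big(\frac1r\int_{-2r}^{-r}z^4dx\Big)^{1/2}
\ge c\sqrt{rn_r}\ge\frac{c\,n_r}{\sqrt{1-\theta}}\,.
$$
We sum over dyadic $r$ and fix $\theta$ so close to $1$ that
\begin{equation}\label{minus}
2|A^-\setminus E|\le\tfrac12\|\nabla z\|^2
\le\tfrac12\|\nabla\phi_-\|^2+T_U(\phi_-)\,.
\end{equation}
From (\ref{plus}), (\ref{minus}), and Lemma~\ref{replace} we obtain
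$$
2T_U(w)+2|A^-|\le\sqrt\theta\,\big((1+\e)^2\|w\|_1^2+|A^+|\big)
+C_\e\sqrt\ell\,\|w\|_1+C_\e\ell\,.
$$
For $\e$ small, Young's inequality gives (\ref{online}).
\end{proof}

\section{PROOF OF THE PROPAGATION THEOREM}\label{sec3}

In this section we prove Theorem~\ref{flat}. We fix a simple datum and set
$D:=\Om\setminus H$ and $D^+:=D\cap\{y>0\}$. Minimizers vanish on $H$ and
satisfy $\|u_k\|_\infty\le\|u_0\|_\infty$. The problem is invariant under
$u\mapsto r^{-1/2}u(r\,\cdot)$, $\tau\mapsto\tau/r^2$.

For a cell $(b-d,b)$, the \emph{tip} $s_k$ is the largest $s\le b$ such that
$(b-d,s)\subset S_k$, and the \emph{wall} is the side of the hole at $x=b$.
Given $L\ge16$, we say that the tip is \emph{free} at step $k$ if
$b-s_k>L\sqrt\tau$. A discrete solution is \emph{regular up to step $k$} if
it is flat up to this step and if, for every $l\le k$ and every tip which is
free at step $l-1$,
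$$
S_l\cap(b-d,b)=(b-d,s_l)\,,\qquad s_l-s_{l-1}\le\sqrt\tau\,.
$$
We shall prove regularity by induction on $k$. For $l<0$ we set $u_l:=u_0$
and $s_l:=s_0$. Since $u_0$ vanishes near $\Sigma$, the equations below
hold near $\Sigma$ also for $l\le0$.

A flat solution solves in $D^+$ the discrete heat equation
$u_l-u_{l-1}=\tau\Delta u_l$, with $u_l=0$ on $\Sigma\setminus S_l$ and the
Neumann condition on the rest of the boundary. As $u_l\ge0$, it is a
subsolution of the Neumann problem. We shall use the comparison principle
for this equation, and its local estimates at scales larger than
$C\sqrt\tau$ under fixed boundary conditions. These are proved as for the
heat equation, since differences in $l$ solve the same problem. The kernel
$G_n$ of $(1-\tau\Delta)^{-n}$ is the average of the heat kernel with
respect to a Gamma distribution of mean $n\tau$, so it inherits the usual
lower bounds. In the plane $G_n\le C/(n\tau)$ for $n\ge2$.

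We begin by showing that a large gradient forces the tip to advance.

\begin{lemma}\label{cut}
For every $\Lambda\ge1$ there exists $C_\Lambda$ with the following
property. Let the solution be regular up to step $k$. Let $l_1\ge0$,
$(k-l_1)\tau\ge r^2$, $C_\Lambda\sqrt\tau\le r\le d/2$, and
$$
Q:=\big(s_{l_1}-r,\ \min\{s_{l_1}+(\Lambda+1)r,\,b\}\big)\times(0,r)\,.
$$
Assume that $a\le\bar a$ on the base of $Q$, that $u_l\ge\beta y$ in $Q$ for
$l_1\le l\le k$, and that $\beta\sqrt r\ge C_\Lambda\sqrt{\bar a}$. Then
$s_k\ge\min\{s_{l_1}+\Lambda r,\,b\}$.
\end{lemma}

\begin{proof}
We may assume $r=1$. Suppose that $z$ satisfies
$(\nabla z|\nabla w)+(z-u_{l-1}|w)/\tau\le0$ for $w:=(z-u_l)^+$, extended by
zero and then as an odd function. Comparing $u_l$ with $u_l+w$ in the
minimum problem we obtain
\begin{equation}\label{comp}
\|w\|_\tau^2\le\lambda(S(w)\setminus S_l)\,.
\end{equation}

Let $V:=4\Lambda$ and $Y:=U\phi(\rho)$. Here $\phi\ge0$ is smooth, equals
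$1+V\rho$ near $0$, vanishes for $\rho\ge1/2$, and satisfies
$\rho\phi'\le\phi/2$. Since $\partial_xU=-U/(2\rho)$, we have
$\partial_xY\le0$ for $x,y>0$. The function $U^2=(\rho-x)/\pi$ is convex in
$x$, so $U(x,y)-U(x+h,y)\le hU(x,y)/\rho$ for $y,h>0$. Moreover
$\Delta Y=U(\phi''+2\phi'/\rho)$, which equals $2VU/\rho$ near $0$. Hence
\begin{equation}\label{Y}
Y(x,y)-Y(x+h,y)\le\tau(\Delta Y+C)\qquad\hbox{for }0\le h\le V\tau\,.
\end{equation}
For $l\ge l_1$ we consider in $Q$ the barriers
$$
z_l:=\beta\Big(\frac{y+y^2}2+\e\,e_l\,Y(x-x_l,y)\Big)\,.
$$
During a time $1/3$ we keep $x_l=\min\{s_{l_1},b-\sqrt\tau\}$ and let $e_l$
increase linearly from $0$ to $1$. Then we keep $e_l=1$ and let $x_l$
increase with speed $V$, until it reaches
$\min\{s_{l_1}+\Lambda,b-\sqrt\tau\}$.

By (\ref{Y}), for $\e=\e(\Lambda)$ small $z_l$ is a subsolution of the
discrete heat equation. Its outer normal derivative is nonpositive on the
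wall and on $\Sigma\cap\{x<x_l\}$, and it vanishes on
$\Sigma\cap\{x>x_l\}$. On the other sides of $Q$, and for $l=l_1$, we have
$z_l\le\beta y\le u_l$.

We prove by induction that $z_l\le u_l$ and $x_l\le s_l$. If this holds at
step $l-1$, then (\ref{comp}) gives $\|w\|_\tau^2\le\bar a|A|$ for
$w:=(z_l-u_l)^+$ and $A:=(x_{l-1},x_l)\setminus S_l$. On $A$ we have
$w^2\ge c\beta^2(x_l-x)$, while $w=0$ on $(x_l,x_l+V\tau)$. Wirtinger's
inequality on the half-circles centred at $x_l$ gives
$$
c\beta^2|A|\le\int_{x_l-V\tau}^{x_l}\frac{w^2}{x_l-x}\,dx
\le C\|\nabla w\|^2\le C\bar a|A|\,.
$$
For $C_\Lambda$ large this forces $|A|=0$ and $w=0$.

If $x_{l-1}$ has reached $b-\sqrt\tau$, one more step is needed. Let $z$
solve $z-\tau\Delta z=u_{l-1}$ in $(b-2\sqrt\tau,b)\times(0,\sqrt\tau)$,
with the Neumann condition on $\Sigma$ and on the wall, and $z=0$ on the
other two sides. Since $u_{l-1}\ge z_{l-1}$, we have $z\ge c\beta\tau^{1/4}$
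on $(b-\sqrt\tau,b)$. Let $A:=(b-\sqrt\tau,b)\setminus S_l$. The trace
inequality $\int_\Sigma w^2\le C\sqrt\tau\|w\|_\tau^2$ and (\ref{comp}) give
$c\beta^2|A|\le C\bar a|A|$. Therefore $s_l=b$.
\end{proof}

\begin{lemma}\label{growth}
There exist an absolute constant $C$, and $r_1>0$ depending on the datum,
with the following property. Let the solution be regular up to step $k_*$,
let $k\le k_*$, $s_k<b$, and $x\in[s_k,b]$. Let $\sqrt\tau\le r\le r_1$, with
$r\ge L\sqrt\tau$ if the tip is not free at step $k$. Then
$$
u_l(p)\le C\sqrt{a(x)\,r}\qquad
\hbox{for }p\in D^+,\ |p-(x,0)|\le r,\ |l-k|\tau\le r^2,\ l\le k_*\,.
$$
This holds also for $l=k_*+1$ if $u_{k_*+1}$ is replaced by any nonnegative
subsolution of the discrete Neumann problem with right-hand side $u_{k_*}$.
\end{lemma}

\begin{proof}
Extend $u_l$ evenly across the wall and across $\Sigma$. All discs are
centred at $(x,0)$. Let $\omega(r)$ be the supremum to be estimated. Choose
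$r_0$ small with respect to the cells and to the distance between
${\rm supp}\,u_0$ and $\Sigma$, and such that $a$ varies at most by a factor
$2$ on subintervals of $[b-d/2,b]$ of length $r_0$. We claim that, for
$\Lambda\ge4$,
\begin{equation}\label{decay}
\omega(r)\le C\Lambda^{-1}\omega(\Lambda r)+C_\Lambda\sqrt{a(x)r}
\qquad\hbox{if }C_\Lambda\sqrt\tau\le r\le r_0/C_\Lambda\,.
\end{equation}
Fix $\Lambda$ with $C\Lambda^{-1}\le\Lambda^{-3/4}$. Iterating
(\ref{decay}) we get
$\omega(r)\le C\sqrt{a(x)r}+C(r/r_0)^{3/4}\|u_0\|_\infty$, which proves the
lemma for $r_1$ small.

To prove (\ref{decay}), choose $l_0$ with $2r^2\le(k-l_0)\tau\le3r^2$. The
function $|p-(x,0)|^2+4(l-l_0)\tau$ solves the discrete heat equation. By
comparison in $B_{\Lambda r}$,
\begin{equation}\label{forward}
\omega(r)\le\sup_{r^2\le n\tau\le4r^2}\ \sup_{B_r}\
G_n*(u_{l_0}1_{B_{\Lambda r}})+C\Lambda^{-2}\omega(\Lambda r)\,.
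\end{equation}

Suppose first that $s_{l_0}\le x-\Lambda r$. Then the tip is free at step
$l_0$, and $u_l=0$ on $\Sigma\cap B_{\Lambda r}$ for $l\le l_0$. The gradient
estimate for the odd extension gives
$u_{l_0}(p)\le C\omega(\Lambda r)|p-(x,0)|/(\Lambda r)$ in $B_{\Lambda r}$.
Thus (\ref{decay}) follows from (\ref{forward}).

Suppose now that $s_{l_0}>x-\Lambda r$. Let $J$ be the integral of $u_{l_0}$
over $B_{\Lambda r}\cap\{y>r/\Lambda^2\}$. The first term in
(\ref{forward}) is at most $Cr^{-2}J+C\Lambda^{-1}\omega(\Lambda r)$. If
$l_0<0$, then $J=0$. Otherwise we compare $u_l$ with the solution of the
homogeneous Dirichlet problem in
$(x-8\Lambda r,x+8\Lambda r)\times(0,8\Lambda r)$. We obtain
$u_l\ge c_\Lambda r^{-3}Jy$ in $(x-4\Lambda r,x+4\Lambda r)\times(0,r)$ for
$0\le(k-l)\tau\le3r^2/2$. If $J\ge C_\Lambda\sqrt{a(x)}\,r^{5/2}$,
Lemma~\ref{cut}, applied with $2\Lambda$, gives $s_k>x$ or $s_k=b$. Both are
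excluded, and (\ref{decay}) follows.
\end{proof}

The next lemma shows that, at scale $\sqrt\tau$, a free tip looks like a
stationary cracktip.

\begin{lemma}\label{static}
Let $\e,R>0$. If $L$ is larger than a constant depending only on $\e$ and
$R$, the following holds for every simple datum and all sufficiently small
$\tau$. Let the solution be regular up to step $k$, with a tip free at step
$k$. Rescale so that $\tau=1$ and $s_k=0$, and divide $u_k$ by
$\sqrt{a(s_k)}$. Then $|u_k-\kappa U|\le\e$ in $B_R$ for some
$\kappa\in[0,1]$.
\end{lemma}

\begin{proof}
If not, we find a sequence of counterexamples with $L\to\infty$, in which
each $\tau$ is as small as we like with respect to its datum. We normalize
as in the statement and shift the indices so that $k=0$. The tips move at
most by $1$ at each step. By Lemma~\ref{growth} and elliptic estimates, a
subsequence converges locally uniformly to a solution $(u_l,s_l)_{l\le0}$ in
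$\{y>0\}$. It has cracks $(-\infty,s_l)$, with $s_{l-1}\le s_l\le s_0=0$,
and $0\le u_l\le C(1+\rho)^{1/2}$. We have to prove that $u_0=\kappa U$ with
$\kappa\in[0,1]$.

For a function $z$ on $\{y>0\}$ define
$$
Pz(\rho):=\int_0^\pi z\sin(\vartheta/2)\,d\vartheta\Big/
\int_0^\pi U\sin(\vartheta/2)\,d\vartheta\,,
$$
and regard it as a radial function on $\R^3$. If $z$ satisfies the mixed
boundary conditions with crack $I$, then $\Delta Pz=P\Delta z$, and its
stress intensity factor, that is, the coefficient of $U$ in its expansion
at the tip, is $Pz(0)$. By Green's formula in $\R^3$, the stress intensity
factor of $u_l$ can therefore be written as
\begin{equation}\label{sif}
\kappa_l=\int u_l\,\Gamma_1(x-s_l,y)-\int\Delta u_l\,\Gamma_2(x-s_l,y)\,.
\end{equation}
Here $\Gamma_1,\Gamma_2\in L^2$ are fixed, have compact support, and are
radial multiples of $\sin(\vartheta/2)$. The derivative of the minimal bulk
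energy with respect to the position of the tip is $-\kappa_l^2$
\cite[Section~6.4]{Gri2}; the term of order zero does not affect this
formula. Minimality of the approximating solutions and (\ref{sif}) give
Griffith's conditions in the limit:
\begin{equation}\label{griffith}
0\le\kappa_l\le1\,,\qquad\kappa_l=1\quad\hbox{if }s_l>s_{l-1}\,.
\end{equation}

Let $P_l:=Pu_l$. These functions are uniformly bounded, since comparison
with the problem with crack $I$ gives $u_l\le CU$ in $B_1$. Integrating by
parts in $\vartheta$ we obtain
\begin{equation}\label{mode}
P_l-P_{l-1}-\Delta P_l=-\nu_l\quad\hbox{in }\R^3\,,\qquad
\nu_l:=c\,\rho^{-3/2}\,\partial_yu_l(-\rho,0)\ge0\,.
\end{equation}
Let $P^*$ be the supremum of $P_l$ over all $l$ and all points. We claim that
$P^*\le1$, and we may assume $P^*>0$.

Consider the dilations $n^{-1/2}u_{\lfloor n^2t\rfloor}(np)$. We test the
equation with $\zeta^2u_l$ and with $\zeta^2(u_l-u_{l-1})$, where $\zeta$ is
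a cut-off function. The second choice is admissible because the cracks
increase. We find that the gradients and the discrete time derivatives of
the dilations are locally bounded in $L^2$ in space-time. A subsequence
therefore converges to a nonnegative solution $u^\infty$ of the heat
equation. The rescaled tips converge for a.e.\ $t$ to a nondecreasing
function $s^\infty(t)\in[-\infty,0]$.

By (\ref{mode}) we have $P^*-P_l\ge G_n*(P^*-P_{l-n})$. We evaluate this at
points where $P_l$ is close to $P^*$ and use the lower bound for $G_n$. It
follows that $Pu^\infty\equiv P^*$. If $s^\infty<-\delta<0$ on a time
interval, Hopf's lemma gives $\partial_yu^\infty>0$ on $(-\delta,0)$. This
contradicts the continuous version of (\ref{mode}), as $Pu^\infty$ is
constant. Hence $s^\infty=0$.

We now write (\ref{sif}) for the dilations and average it in time. The
translates of $\Gamma_1$ and $\Gamma_2$ converge strongly in $L^2$, and the
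Laplacians, being the time derivatives, converge weakly. Since
$Pu^\infty\equiv P^*$, the averages of $\kappa_l$ tend to $P^*$. By
(\ref{griffith}) the claim is proved.

Suppose that the tip moves, and let $l$ be the last step with
$s_l>s_{l-1}$. Then $P_l(0)=\kappa_l=1=P^*$. By (\ref{mode}) this forces
$P_{l-1}\equiv1$, and then $\nu_{l-1}=0$. Since $s_{l-1}<0$, this
contradicts Hopf's lemma. Thus the crack is $I$ at all steps. The local
energy estimate for differences gives
$\|u_0-u_{-1}\|_{L^2(B_n)}\le Cn^{-1/2}$. So $u_0$ is harmonic, and by its
growth it equals $\kappa_0U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
We shall choose $R$, $L$, and $a_0$, in this order, depending only on
$\eta$. Then we take $\tau$ small, depending on the datum but not on $k$.
Assume that the solution is regular up to step $k-1$. We rescale so that
$\tau=1$, and set $g:=u_{k-1}$, $v:=u_k$, $K:=S_k$, and $R_1:=L^3$.

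\smallskip
\emph{Step 1. A flat competitor.}
To each tip which is free at step $k-1$ we associate a \emph{window}, the
disc of radius $2R$ centred at $s_{k-1}$. We also associate to it a number
$s\in[0,1]$, chosen in Step~2 in terms of $g$ and $K$. To any other cell we
associate as a window the part of $B_{2R_1}((b,0))$ contained in $D$,
provided that $b-L\le s_l<b$ for some $l$ with $k-R_1\le l<k$. The remaining
cells are contained in $S_{k-1}$. For $\tau$ small the windows are disjoint.
For each of them let $\chi$ be a cut-off function supported in it, with
$\chi=1$ on the concentric half and $|\nabla\chi|\le C/R$.

Let $W$ be the union of the intervals $(b-L,b)$ lying in windows of the
second kind. Let $K_0$ be the union of $S_{k-1}$, of $K\cap W$, and of the
intervals $(s_{k-1},s_{k-1}+s)$. Let $\hat v$ minimize
\begin{equation}\label{aux}
\|\nabla z\|^2+\|z-g\|^2+\sqrt{a_0}\,|S(z)\setminus K_0|
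\end{equation}
among the odd functions with $S(z)\subset K_0\cup W$, and let
$\hat K:=K_0\cup S(\hat v)$. Then $\hat v$ solves the linear problem with
crack $\hat K$ and is nonnegative in $D^+$, so Lemma~\ref{growth} applies
to it.

Put $f:=g-\hat v$, $T(z):=(f|z)-(\nabla\hat v|\nabla z)$, and $w:=v-\hat v$.
The functional $T$ vanishes on functions whose jump set is contained in
$\hat K$. Moreover $S(w)\subset K\cup\hat K$, and $[w]=-[\hat v]$ on
$\hat K\setminus K$. The minimality of $v$ gives
\begin{equation}\label{min}
X:=\|w\|_1^2+\lambda(K\setminus\hat K)\le2T(w)+\lambda(\hat K\setminus K)\,.
\end{equation}
We shall prove, with $c=c(\eta)>0$ independent of $R$, that in each
window $B$
\begin{equation}\label{window}
2T(\chi w)+\lambda(B\cap\hat K\setminus K)
\le(1-c)\big(\|\chi w\|_1^2+\lambda(B\cap K\setminus\hat K)\big)\,.
\end{equation}

\smallskip
\emph{Step 2. Free tips.}
We take the origin at $s_{k-1}$, and divide functions by
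$\sqrt{a(s_{k-1})}$ and $\lambda$ by $a(s_{k-1})$. Now the density of
$\lambda$ is at least $1+\eta$ outside $\Sigma$. On $B\cap\Sigma\cap\{x>0\}$
it is as close to $1$ as we like, for $\tau$ small. Let $\kappa$ be given by
Lemma~\ref{static} for $g$, with a tolerance $\e'$ and a radius $R'$, and
take $L\ge2R'$. Let $\e_1$ and $\delta$ be small constants, depending only
on $\eta$. We distinguish two cases.
\begin{itemize}
\item[(i)] If $\kappa\ge1-\e_1$ and
$\hone(B\cap K\setminus S_{k-1})\le\delta$, we let $s$ be a maximum point of
$t\mapsto|K\cap B\cap(0,t)|-\theta t$ on $[0,\infty)$, with $\theta$ as in
Lemma~\ref{small}. Then $s\le2\delta$.
\item[(ii)] Otherwise we let $s:=0$.
\end{itemize}
We move the origin to $s$. The function $h:=\hat v-\kappa U$ satisfies the
homogeneous mixed boundary conditions, and
$|h-\Delta h|\le\e'+C\sqrt s$ in $B_{R'-1}$. By Lemma~\ref{growth},
$|h|\le C\sqrt{R'}$ there. If $R'$ is large with respect to $R$ and $\e'$,
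the maximum principle gives $|h|\le2\e'+C\sqrt s$ in $B_{4R}$. Elliptic
estimates, applied near the tip in the variable $\sqrt{x+iy}$, then give
\begin{equation}\label{close}
|f|+\frac{|\nabla h|}{1+\rho^{-1/2}}\le C(\e'+\sqrt s)
\qquad\hbox{in }B_{3R}\,,
\end{equation}
with an absolute constant $C$.

Consider case (i). Taking $\e'\le\e_1$ and $\delta\le\e_1^2$, we may replace
$\kappa$ by $1$ and the right-hand side of (\ref{close}) by $C\e_1$. By the
choice of $s$, the sets $A^+:=B\cap\Sigma\cap K\setminus\hat K$ and
$A^-:=B\cap\hat K\setminus K$ satisfy $|A^+\cap(0,r)|\le\theta r$ and
$|A^-\cap(-r,0)|\le(1-\theta)r$ for every $r$. Let
$\ell:=\hone(B\cap K\setminus\Sigma)$.

Define $\Phi(x):=-\frac\pi2\hat v(x,0^+)^2$ on $(-1,0)$, and extend it
continuously to $\R$ with slope~$1$. By (\ref{close}),
$|\Phi'-1|\le C\e_1$. Let $\Psi(x,y):=(\Phi(x),y)$ and
$w':=(\chi w)\circ\Psi^{-1}$. Then $[w']=-[U]$ on $\Phi(A^-)$, so
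Lemma~\ref{small} applies to $w'$, $A^+$, and $\Phi(A^-)$.

A change of variables gives $T_U(w')=-(\sigma|\nabla(\chi w))$, where
$\sigma:=(\partial_xU\circ\Psi,\ \Phi'\,\partial_yU\circ\Psi)$ and
$|\sigma-\nabla U|\le C\e_1\rho^{-1/2}$. The functional
$z\mapsto T(z)+(\sigma|\nabla z)$ vanishes on functions supported in
$B_{3R}$ which jump only on $I$, and has Morrey bound at most $C\e_1^2$
there. By Lemma~\ref{release},
$$
|T(\chi w)-T_U(w')|\le C\e_1\big(\|\chi w\|_1^2+|A^+|+\ell\big)\,.
$$
The map $\Psi$ changes norms and lengths by factors $1+O(\e_1)$. Thus
(\ref{window}) follows from Lemma~\ref{small} if $\e_1$ is small. We now fix
$\e_1$ and $\delta$.

In case (ii) the set $B\cap\hat K\setminus K$ is empty. We use (\ref{BD})
when $\kappa<1-\e_1$ and Lemma~\ref{large} otherwise, and obtain
$$
2\kappa|T_U(\chi w)|\le(1-c)\big(\|\chi w\|_1^2+\hone(B\cap K\setminus\hat K)\big)\,.
$$
By (\ref{close}) the functional $T-\kappa T_U$ has Morrey bound at most
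$C\e'^2$. Lemma~\ref{release} gives (\ref{window}) for $\e'$ small.

\smallskip
\emph{Step 3. Windows at the walls.}
In this step constants may depend on $L$. For $\tau$ small we have
$a\le a_0$ in the window. Lemma~\ref{growth} gives
$|g|+|\hat v|\le C\sqrt{a_0}$ in $B_{8R_1}((b,0))$. By Caccioppoli's
inequality $\int|\nabla\hat v|^2\le Ca_0$ on $B_{4R_1}((b,0))$.

Let $\phi$ be odd, with $S(\phi)\subset\hat K\cup E$ and $E\subset W$.
Comparing $\hat v$ with $\hat v+t\phi$ in (\ref{aux}) and optimizing in $t$
we get
\begin{equation}\label{stab}
|T(\phi)|\le(\sqrt{a_0}\,|E|)^{1/2}\|\phi\|_1\,.
\end{equation}
Extend $\hat v$ evenly across $\Sigma$ and the wall. By (\ref{stab}),
$|(\nabla\hat v|\nabla\phi)|\le C(\sqrt{a_0}\,r)^{1/2}\|\nabla\phi\|$ for
every $\phi\in H^1_0(B_r(p))$ with $r\le1$ and $p\in B_{3R_1}((b,0))$.
Comparison with the harmonic replacement gives, for $0<t<1$,
$$
\int_{B_{tr}(p)}|\nabla\hat v|^2\le2t^2\int_{B_r(p)}|\nabla\hat v|^2
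+C\sqrt{a_0}\,r\,.
$$
By iteration, $T$ has Morrey bound at most $C\sqrt{a_0}$ near the window.

Let $A^-:=B\cap\hat K\setminus K$ and $\ell:=\hone(B\cap K\setminus\hat K)$.
The set $B\cap K\setminus\hat K$ does not meet $\Sigma$, so $\ell$ is also
its $\lambda$-measure. Let $\delta_1$ be the constant of
Lemma~\ref{replace} for $\e=1$. If $\ell>\delta_1$, then (\ref{window})
follows for $a_0$ small from $|T(\chi w)|\le C\sqrt{a_0}\|\chi w\|_1$ and
$\lambda(A^-)\le a_0L$.

If $\ell\le\delta_1$, we apply Lemma~\ref{replace} to $\chi w$ in the two
quadrants. Let $\phi$ be the odd part of the resulting function and let $E$
be the exceptional set. Since $T$ vanishes on even functions without jumps,
that lemma and (\ref{stab}) give
$$
|T(\chi w)|+|T(\phi)|\le Ca_0^{1/4}\sqrt\ell\,\|\chi w\|_1\,.
$$
The function $\hat v+\phi$ has no jump on $A^-\setminus E$, and its jump set
is contained in $\hat K\cup E$. Using it in (\ref{aux}) we find
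$$
\sqrt{a_0}\,|A^-|\le\sqrt{a_0}\,|E|+\|\phi\|_1^2+2|T(\phi)|
\le C(\|\chi w\|_1^2+\ell)\,.
$$
As $\lambda(A^-)\le a_0|A^-|$, the left-hand side of (\ref{window}) is at
most $Ca_0^{1/4}(\|\chi w\|_1^2+\ell)$. This proves (\ref{window}) for $a_0$
small.

\smallskip
\emph{Step 4. The rest of the domain.}
Let $w_0:=(1-\sum\chi)w$, where the sum runs over all windows. We show that
\begin{equation}\label{rest}
|T(w_0)|\le CR^{-1/4}X\,,
\end{equation}
with an absolute constant $C$. By Lemma~\ref{release}, with
$G=D\setminus\hat K$, it is enough to prove the following. Near each point
$p\in{\rm supp}\,w_0$ the Morrey bound of $T$ is at most $CR^{-1/2}$ times
the minimum density of $\lambda$ on $G$ near $p$.

Let $\varrho$ be the minimum of $|p-(s_l,0)|+\sqrt{k-l}$ over all cells and
all $l<k$ with $s_l<b$. Free tips move at most by $1$ at each step, so the
choice of the windows gives $\varrho\ge c\sqrt R$. For the pairs $(s_l,l)$
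in which the tip is not free, the same quantity is at least $4L$. Hence the
boundary conditions for $\ldots,u_{k-2},u_{k-1},\hat v$ do not depend on
time in the backward parabolic cylinder of radius $\varrho/8$ centred at
$(p,k)$, and this cylinder contains no tip.

Suppose that $2\varrho\le r_1/\sqrt\tau$, where $\tau$ is the original time
step, and let $(s_l,l)$ realize the minimum. By Lemma~\ref{growth} the
solution is bounded by $C\sqrt{a(s_l)\varrho}$ in the cylinder. The boundary
there is flat or has a right angle. By reflection and interior estimates,
$|\nabla\hat v|^2+f^2\le Ca(s_l)/\varrho$ near $p$. The density of $\lambda$
on $G$ near $p$ is at least $a(s_l)/2$, and the assertion follows.

Otherwise we return to the original variables, in which the cylinder has a
radius independent of $\tau$. The discrete time derivative solves the same
linear problem, with bounded initial value $\Delta u_0$, so it is bounded
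near $p$. By the regularity theory in polygons \cite[Section~4.4]{Gri1},
$\nabla\hat v$ is bounded in $L^5$ near $p$; the worst singularity is
$\rho^{2/3}$, at the corners of the holes. After rescaling, the Morrey bound
is $O(\tau^{1/10})$. The density of $\lambda$ on $G$ has a positive lower
bound depending only on the datum, so the assertion holds for $\tau$ small.

\smallskip
\emph{Step 5. Conclusion.}
We have $\|\chi w\|_1^2\le(1+C/R)\|w\|_{1,B}^2$, and $\hat K\setminus K$ is
contained in the windows. Adding (\ref{window}) and (\ref{rest}), and
choosing $R=R(\eta)$ large, we obtain
$$
2T(w)+\lambda(\hat K\setminus K)\le(1-c/2)X\,.
$$
By (\ref{min}) it follows that $X=0$, and then that
$\lambda(\hat K\setminus K)=0$. Thus $v=\hat v$ and $K=\hat K$, so the
solution is regular up to step $k$. By induction it is flat.

Finally, let $(b-d,b)$ be a cell, in the original variables. We compare
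$u_l$ with the solution in $(b-d,b)\times(0,d)$ with the Neumann condition
on the vertical sides and zero data on the horizontal ones. This gives
$u_l\ge cMy/\sqrt d$ for $0<y<d/2$ and $d^2\le l\tau\le3d^2$, with $c$
depending only on $\psi$. If the absolute constant $M$ is large enough,
Lemma~\ref{cut}, with $r=d/2$ and $\Lambda=\bar a=1$, gives $s_k=b$ for
$k\tau\ge3d^2$.
\end{proof}

\section{PROOF OF THE MAIN RESULTS}

\begin{proof}[Proof of Proposition~\ref{stable}]
Let $\dat^n$ satisfy the hypotheses with $\delta_n\to0$, and let $u_k^n$ be
discrete solutions. It is enough to show that a subsequence converges in
$L^2$, for every $k$, to a discrete solution for $\dat$. Comparison with
$v=0$ bounds the energies. The boundaries of the holes have total length at
most $6$, so the lengths of the jump sets are bounded too. By Ambrosio's
compactness theorem we may assume that $u^n_k\to u_k$ in $L^2$ and
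$\nabla u_k^n\rightharpoonup\nabla u_k$. Let $K^n_k$ and $K_k$ be the jump
sets of ${\bf u}^n:=(u^n_1,\dots,u^n_k)$ and ${\bf u}:=(u_1,\dots,u_k)$.

We first prove that
\begin{equation}\label{lsc}
\lambda(K_k)\le\liminf_n\lambda_n(K_k^n)\,.
\end{equation}
In $\{|y|>h\}$ we have $\lambda_n=\lambda=\hone(\cdot\setminus\partial H)$
for $n$ large, and lower semicontinuity holds by \cite[Theorem~2.8]{DFT}.
Let $Z_n$ be the set of those $x$ for which ${\bf u}^n(x,\cdot)$ jumps in
$(-h,h)$. Since $a_n\le1$, and $a_n=0$ on the projections of the holes,
$\lambda_n(K_k^n\cap\{|y|<h\})\ge\int_{Z_n}a_n$. For $x\notin Z_n$,
$$
|{\bf u}^n(x,h)-{\bf u}^n(x,-h)|^2\le2h\int_{-1}^1|\partial_y{\bf u}^n|^2dy\,.
$$
Therefore, for every $\gamma>0$, the upper limit in $n$ of
$|\{|[{\bf u}]|>\gamma\}\setminus Z_n|$ tends to $0$ as $h\to0$. Here $h$ is
chosen so that the slices at height $\pm h$ converge, along a subsequence.
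The weak$^*$ convergence of $a_n$ gives (\ref{lsc}). Applied to a constant
sequence of data, this argument also shows that discrete solutions exist.

We now prove by induction that $u_k$ is a minimizer for $\dat$ and that
$\lambda_n(K^n_k)\to\lambda(K_k)$. Assume this up to $k-1$, and let $\phi$ be
a minimizer for $\dat$ at step $k$. By hypothesis
$u_1,\dots,u_{k-1},\phi$ is flat. Let $z:=u_1+\dots+u_{k-1}$ and define
$z^n$ in the same way. Then $K_{k-1}\cap\Sigma=\{z(\cdot,0^+)>0\}$.

Given $\gamma>0$, choose a finite union $J\subset\Sigma\setminus H$ of closed
intervals with $|J\triangle(K_{k-1}\cap\Sigma)|<\gamma$. There is $t_0>0$
such that, for all small $h$, we have $z(x,h)>2t_0$ on $J$ outside a set of
measure $3\gamma$, while $z(x,-h)\le0$. Let $Q:=J\times(-h,h)$. By the
coarea formula there is $t_n\in(t_0/2,t_0)$ such that $E_n:=\{z^n>t_n\}$
satisfies
$$
\hone(Q\cap\partial^*E_n\setminus K^n_{k-1})
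\le\frac2{t_0}\int_Q|\nabla z^n|\le\frac{C\sqrt h}{t_0}\,.
$$
Define $\phi_n:=\phi$ outside $Q$, $\phi_n(x,y):=\phi(x,|y|)$ in $Q\cap E_n$,
and $\phi_n(x,y):=-\phi(x,|y|)$ in $Q\setminus E_n$. Then
$\|\nabla\phi_n\|=\|\nabla\phi\|$ and $\|\phi_n-\phi\|\le C\sqrt h$. The
jumps of $\phi_n$ on $\partial Q$ have length at most $3\gamma+C_Jh+o(1)$.
Hence, for a suitable small $h$,
$$
\limsup_n\lambda_n(S(\phi_n)\setminus K_{k-1}^n)
\le\int_{\Sigma\cap S(\phi)\setminus J}a\,dx+4\gamma
\le\lambda(S(\phi)\setminus K_{k-1})+5\gamma\,.
$$
So the upper limit of the minimum values at step $k$ does not exceed the
minimum value for $\dat$. By (\ref{lsc}) and the inductive hypothesis, their
lower limit is at least the energy of $u_k$. Thus $u_k$ is a minimizer, and
each term of the energy converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu_j$ be a sequence of positive continuous functions on $[0,1]$, dense
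among the nonnegative ones. We construct simple datums
$\dat_j=(u_0^j,H_j,a_j)$, time steps $\tau_j$, numbers $\delta_j>0$, and
finite unions of intervals $\Sigma_j\subset\Sigma$ on which $a_j=0$. We start
with $H_0=\emptyset$, $a\equiv0$, $\Sigma_0=\Sigma$, and $\delta_0=1$. The
function $u_0^0$ is smooth, odd, nonnegative for $y>0$, not identically
zero, and compactly supported in $\Om\cap\{|y|>1/2\}$.

The datum $\dat_j$ is obtained from $\dat_{j-1}$ by three operations. Their
total size, in the sense of Proposition~\ref{stable}, is required to be less
than $2^{-j}\min_{i<j}\delta_i$.

\smallskip
(1) \emph{The old bridges become cells.} Each bridge of $\dat_{j-1}$ will
have toughness $1/8$ and lie between two holes of size equal to its length
$r$. Divide it into $2n+1$ intervals of length $d$, and place holes on those
of even index. The others become cells, with $a=1/2$ on their right halves.
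Add to the initial function the odd extensions of the functions
$M\sqrt d\,\psi((x-b+d)/d,y/d)$. As $n\to\infty$ the new toughness tends
weakly$^*$ to $1/8$. The added function tends to $0$ uniformly, and its
Dirichlet integral is at most $Cr$. We take $n$ so large that this function
is bounded by $1$ and $3d^2<t_*$.

(2) \emph{The toughness is refined.} On the right halves of all cells
replace $a$ by a weakly$^*$ close continuous function, with values in
$(0,1)$, such that $\int a(1-a)<1/(2j)$. This is possible because
characteristic functions are weakly$^*$ dense. Choose $\eta\le7/8$ with
$a\le1-\eta$. Then lower $a$ on very short intervals at the right endpoints
of the cells, so that $0<a(b)<a_0$, with $a_0$ given by Theorem~\ref{flat}.

(3) \emph{A new sieve is added.} Let $\e_j<1/j$ be small. Consider the
intervals $[i\e_j,(i+1)\e_j]$ contained in the interior of $\Sigma_{j-1}$.
Let $c_i$ be their centres and $\Sigma_j'$ their union, and define $r_i$ by
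\begin{equation}\label{radii}
\frac\pi{\log(\e_j/(6r_i))}=2\e_j\,\mu_j(c_i)\,.
\end{equation}
At each $c_i$ centre a bridge of length $r_i$ and toughness $1/8$, between
two holes of size $r_i$. Let
$\Sigma_j:=\Sigma_{j-1}\setminus\bigcup_i[c_i-3r_i,c_i+3r_i]$. For $\e_j$
small we have $\sum_i6r_i<2^{-j-1}$,
$|\Sigma_{j-1}\setminus\Sigma_j'|<1/j$, and $\int a_j(1-a_j)<1/j$.

\smallskip
Choose $\tau_j<1/j$ for which Theorem~\ref{flat} applies to $\dat_j$. Choose
$\delta_j$ by Proposition~\ref{stable}, with $\e=1/j$, $T=j$, and
$C=\|u_0^0\|_\infty+1$. The functional $a\mapsto\int a(1-a)$ is weakly$^*$
upper semicontinuous, so we may also require that it be less than $1/j$ when
${\rm dist}(a,a_j)\le\delta_j$.

The sequence $\dat_j$ converges to a datum $(u_0,H,a)$, which is within
$\delta_j$ of $\dat_j$ for every $j$. The functions added in (1) have
disjoint supports and summable Dirichlet integrals, so
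$u_0\in H^1(\Om)\cap L^\infty(\Om)$. Moreover $\int a(1-a)=0$. Hence the
discrete solutions for this datum are exactly those of (\ref{scheme}) with
$S_0:=\partial H\cup\{a=0\}$. The set $\Sigma_*:=\bigcap_j\Sigma_j$ has length
at least $1/2$ and is contained in $S_0$.

\smallskip
Given $\mu$, we pass to a subsequence such that $\mu_j\to\mu$ uniformly. Let
$u$ be a minimizing movement along the corresponding steps $\tau_j$. By the
choice of $\delta_j$, it is also the limit of the interpolations of flat
solutions $v^j_k$ for $\dat_j$. Their gradients are bounded in $L^2(\Om)$,
and their discrete time derivatives are bounded in $L^2$ in space-time. Let
$\Om^+:=\Om\cap\{y>0\}$, $D_j^+:=\Om^+\setminus H_j$, and
$D^+:=\Om^+\setminus H$. For $k\tau_j\ge t_*$, Theorem~\ref{flat} shows that
$v^j_k$ vanishes on the bridges of $\dat_j$ and that
\begin{equation}\label{euler}
\int_{D_j^+}\Big(\frac{v^j_k-v^j_{k-1}}{\tau_j}\,\varphi
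+\nabla v^j_k\cdot\nabla\varphi\Big)=0
\end{equation}
for every $\varphi\in H^1(D^+_j)$ which vanishes on these bridges.

Functions on $D_j^+$ or on $D^+$ can be extended to $\Om^+$, increasing the
Dirichlet integral and the $L^\infty$ norm at most by an absolute factor. We
fill first the holes introduced in (1), then those introduced in (3). At
each of these two stages we use, for a hole of size $h$, its
$h/2$-neighbourhood in the maximum norm. These neighbourhoods are disjoint
and similar to each other. We still denote by $v^j_k$ the extended
functions. Along a subsequence they converge weakly in
$L^2(0,T;H^1(\Om^+))$, for every $T$, to an extension of $u|_{D^+}$.

Let $\zeta_j$ be equal to $0$ in the half-discs of radius $3r_i$ centred at
$c_i$, and to $1$ outside those of radius $\e_j/2$. In the half-annuli $A_i$
between them let it be radial and harmonic. These half-annuli meet no hole.
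By (\ref{radii}), $\|\nabla\zeta_j\|$ is bounded, and $\zeta_j\to1$ in $L^2$.
We use $\zeta_j\varphi$ in (\ref{euler}), with
$\varphi\in C^\infty(\overline{\Om^+})$. Writing $v$ for $v^j_k$, we have
$$
\int_{A_i}\nabla v\cdot\nabla\zeta_j
=2\e_j\mu_j(c_i)\,(v_i^{\rm out}-v_i^{\rm in})\,,
$$
where $v_i^{\rm out}$ and $v_i^{\rm in}$ are the averages of $v$ on the two
half-circles. Let $\gamma_i$ be the $L^2$ norm of $\nabla v$ on the outer
half-disc. Since $v$ vanishes on the bridge, the Poincar\'e and trace
inequalities give $|v_i^{\rm in}|\le C\gamma_i$. They also show that
$v_i^{\rm out}$ differs by at most $C\gamma_i$ from the average of $v$ on the
diameter. As $\sum_i\e_j\gamma_i\le C\sqrt{\e_j}$, we obtain
$$
\int_{D_j^+}\varphi\,\nabla v\cdot\nabla\zeta_j
=2\int_{\Sigma_j'}\mu_j\,v\,\varphi\,dx+o(1)\,,
$$
uniformly in $k$. The characteristic functions of $\Sigma_j'$ and $D_j^+$
converge in measure to those of $\Sigma_*$ and $D^+$. We integrate in time
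and pass to the limit. For a.e.\ $t>t_*$ this gives
\begin{equation}\label{half}
\int_{D^+}(\dot u\,\varphi+\nabla u\cdot\nabla\varphi)
+2\int_{\Sigma_*}\mu\,u\,\varphi\,dx=0
\qquad\forall\varphi\in H^1(\Om^+)\,.
\end{equation}

The function $u$ is odd and vanishes on $H$, so
$u(t)\in SBV^2(\Om,S_0\cup\Sigma)$. Every function of this space agrees on
$D^+$ with a function of $H^1(\Om^+)$, by the extension described above. The
traces on $\Sigma_*$ are not changed, because vertical lines through
$\Sigma_*$ do not meet $H$. Applying (\ref{half}) to the odd part of
$\varphi$ we obtain (\ref{robin}).

Assume now that $\mu>0$. Consider the quadratic form
$\int_{D^+}|\nabla z|^2+2\int_{\Sigma_*}\mu z^2$ on the restrictions to $D^+$
of the functions of $H^1(\Om^+)$. By the extension property it is closed and
coercive in $L^2(D^+)$. By (\ref{half}), for $t>t_*$ the function $u$ is
given by the corresponding analytic semigroup. Hence ${\mathcal C}$ is real
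analytic on $(t_*,\infty)$, and both ${\mathcal C}(t)$ and $\|u(t)\|$ tend to
$0$. Comparison with the Dirichlet problem in $(0,1)\times(1/2,1)$ shows that
$\int_{D^+}u(t_*)>0$. If ${\mathcal C}$ vanished identically, (\ref{half})
with $\varphi=1$ would show that $\int_{D^+}u(t)$ is constant, which is
impossible. Therefore the zeros of ${\mathcal C}$ are isolated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Taking $\varphi=u(t)$ in (\ref{robin}) we get
\begin{equation}\label{test}
(\dot u|u)+\|\nabla u\|^2=-{\mathcal C}<0\qquad\hbox{for a.e.\ }t>t_*\,.
\end{equation}
This contradicts (\ref{neumann}), and shows that a positive constant $\mu$
is determined by $u$. If the slope at $(u(t),S(t))$ is finite, then
$\varphi\mapsto(\nabla u(t)|\nabla\varphi)$ is continuous on
$SBV^2(\Om,S(t))$ for the $L^2$ norm, as in \cite[Proposition~1.1]{DMT}. By
(\ref{robin}) this functional equals $-(\dot u(t)|\varphi)$ for smooth
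$\varphi$. By density (\ref{neumann}) would hold. This proves (a).

The energy identity for the semigroup reads
$$
\|\nabla u(t)\|^2+2\int_s^t\|\dot u\|^2
=\|\nabla u(s)\|^2+{\mathcal C}(s)-{\mathcal C}(t)\,.
$$
Since ${\mathcal C}(s)>0$, ${\mathcal C}(t)\to0$, and $S(s)\subset S(t)$, we
obtain (b).

The Euler equation of (\ref{scheme}) gives
$(u_k-u_{k-1}|u_k)+\tau\|\nabla u_k\|^2=0$. Moreover
$\sum_k\|u_k-u_{k-1}\|^2\le C\tau$. Summing over $k$ we find
$\int_s^t\|\nabla u^j\|^2\to\frac12(\|u(s)\|^2-\|u(t)\|^2)$, and (c) follows
from (\ref{test}).

Let finally $N>2$, and suppose that $u_{k-1}$ and $S_{k-1}$ do not depend on
the last $N-2$ variables. By slicing, the functional (\ref{scheme}) at $v$ is
at least the average of the planar functionals at the slices of $v$.
Equality holds only if the approximate gradient of $v$ and the normal to
$S(v)$ have no component in these variables. Thus the minimizers are exactly
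the planar ones, extended as constants in the remaining variables, and all
conclusions carry over.
\end{proof}

\end{document}
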